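# Reversal of the thickness dependence of the critical temperature in multi-walled spin-1/2 nanotubes

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

Effective field theory predicts that the critical temperature of a ferromagnetic multi-walled nanotube rises with the number of walls $L$ when the ratio $r$ of surface to interior exchange is small, and falls when $r$ is large. We prove this reversal for the model itself. In the Ising case the critical temperature, taken at infinite radius, is strictly increasing in $L$ for $r\le1.003$ and strictly decreasing for $r\ge r_0$. One constant $r_0$ serves for all $L\ge2$. The decrease follows from a susceptibility inequality that also holds for tubes of finite radius. For any bounded range of $L$, both orderings persist in the quantum XXZ model at small transverse exchange.

Keywords: **Multi-walled nanotube; Ising and XXZ models; special point; correlation inequalities**

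## 2 Introduction

The exchange interaction at the surface of a layered magnet usually differs from that in its interior. Mean field and effective field treatments of films find a special value of the ratio $r$ of the two, at which the critical temperature does not depend on the thickness [2,3]. Thicker films order first below this value, and thinner films order first above it. Akıncı [1] obtained this picture for nested honeycomb tubes from a two-spin cluster approximation, with $r^*=1.469$ for the Ising model and $r^*=1.548$ for the isotropic Heisenberg model. The related special transition of a half-space has been located by simulation [4].

These approximations are uncontrolled. At the isotropic point they predict a spontaneous magnetization, which the Mermin–Wagner theorem [5] excludes for every finite number of walls.

Rigorous work on the Ising model has concentrated on the half-space [6,7]. The closest result is that of Ge, Li, Mei and Xia [7], who show that slabs with one modified surface approximate the half-space exponentially fast in the surface-ordered regime. In that geometry, as in ours for $r\le1$, Griffiths' inequalities make added layers favor order. We know of no proof of the opposite behavior, which is the distinctive prediction of [1–3]. An added wall supplies new bonds but also separates the two surfaces, and both effects are exponentially small in $L$.

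Here we compare the two effects directly. In the spirit of Aizenman and Grimmett [8], we insert a wall continuously and compare derivatives of the susceptibility. The main step is a bound on these derivatives in the middle of the stack, with constants independent of $L$. Sec. 3 defines the model and derives that bound. Sec. 4 gives the phase diagram, the susceptibility inequality and the quantum extension, and Sec. 5 concludes.

## 3 Model and Formulation

### 3.1 The model

Each wall is a honeycomb torus $\mathbb T$, with vertices $(i,k)\in\mathbb Z_{2N}\times\mathbb Z_{2N'}$, where $N,N'\ge4$. The vertex $(i,k)$ is joined to $(i\pm1,k)$, and also to $(i,k+1)$ if $i+k$ is even. Graph distance on $\mathbb T$ is denoted by $d$. We use three kinds of symmetry: translations with even coordinate sum, reflections in a column, and reflections in the line between two rows. Together they act transitively on $\mathbb T$. Sending one of $N,N'$ to infinity gives an armchair or zigzag tube.

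As in [1], there are $L\ge2$ walls, and each site is joined to the corresponding site of each adjacent wall. In terms of Pauli operators,

$$\mathcal H=-\sum_{\langle u,w\rangle}J_{uw}\left[\Delta\,(S^x_uS^x_w+S^y_uS^y_w)+S^z_uS^z_w\right].\tag{1}$$

The exchange is $J_1$ inside the first and last walls and $J_2$ on all other bonds. We set $J_2=k_B=1$ and write

$$r=J_1/J_2>0,\qquad K=1/T,\qquad t=\tanh K .$$

Let $\mathcal S$ be the union of the two surface walls, and define the surface susceptibility by

$$O=\Big(\sum_{a\in\mathcal S}S^z_a\Big)^2,\qquad \chi_L(K)=\langle O\rangle/|\mathcal S|.\tag{2}$$

A tube of finite radius has no transition, and the equations of [1] contain no radius. We therefore define $T_L(r,\Delta)$ as the infimum of those $T_0$ for which $\chi_L$ stays bounded as $N=N'\to\infty$ at every $T>T_0$.

Until Sec. 4.3 we take $\Delta=0$, write $\sigma_u=\pm1$ for the spins, and put $T_L(r)=T_L(r,0)$. By sharpness of the transition [9], this is the usual Curie temperature: $\chi_L$ is bounded above it and unbounded below it. By Griffiths' inequalities, the same holds for the susceptibility of a single wall.

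### 3.2 Correlation inequalities

Consider a zero-field Ising ferromagnet on a finite graph $V$, with dimensionless couplings $K_e\ge0$. For $R\subset V$, let $Z_R$ be the partition function of the model restricted to $R$, divided by $2^{|R|}$. Let $G_R(u,w)$ be its two-point function, taken to be zero unless $u,w\in R$.

We use the Griffiths and FKG inequalities and the random-cluster representation [10,11]. We also use the Simon–Lieb inequality [12]: for $u\in R$,

$$G_V(u,w)\le G_R(u,w)+\sum_{p\in R,\ p'\notin R}G_R(u,p)\,K_{pp'}\,G_V(p',w).\tag{3}$$

Iterating (3) gives the *walk bound*: $G_V(u,w)$ is at most the sum, over walks from $u$ to $w$, of the product of their couplings. The walk bound and the critical coupling $\frac12\ln(2+\sqrt3)$ of a single honeycomb wall give, for $K_c=1/T_L(r)$,

$$\frac1{\max(3r+1,\,5)}\le K_c<\frac{0.66}{r}.\tag{4}$$

For any set $\mathcal S\subset V$, define $O$ by (2). Write $\langle f;g\rangle$ for a covariance and $\sigma_A=\prod_{u\in A}\sigma_u$, and put

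$$M(A)=\langle O;\sigma_A\rangle\ge0,\qquad M(u,w)=\langle O;\sigma_u\sigma_w\rangle .$$

Thus $M(e)=\partial\langle O\rangle/\partial K_e$ for a bond $e$, and $M(u,u)=0$.

A current $\mathbf n$ assigns an integer $\mathbf n_e\ge0$ to each bond and has weight $\mathrm w(\mathbf n)=\prod_eK_e^{\mathbf n_e}/\mathbf n_e!$. Its source set $\partial\mathbf n$ consists of the vertices of odd total current. The switching lemma [11,13] gives

$$M(u,w)=Z_V^{-2}\sum_{a,b\in\mathcal S}\ \sum_{\substack{\partial\mathbf n_1=\{a\}\triangle\{b\}\triangle\{u\}\triangle\{w\}\\ \partial\mathbf n_2=\emptyset}}\mathrm w(\mathbf n_1)\mathrm w(\mathbf n_2)\,\mathbf 1[u\not\leftrightarrow w],\tag{5}$$

where connections use the bonds with $\mathbf n_1+\mathbf n_2>0$.

For $D\ni u,w$, let $W(D;u,w)$ be the total weight of pairs of currents inside $D$ that together connect $D$ and have sources $\{u\}\triangle\{w\}$ and $\emptyset$. The switching lemma also gives

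$$\sum_{D\subset R:\ z\in D}W(D;u,w)\,Z_{R\setminus D}^2/Z_R^2=G_R(u,z)\,G_R(z,w).\tag{6}$$

**Lemma 1.**

(a) If $|A|$ is even, then $M(A)\le\sum_{\{u,w\}\subset A}M(u,w)$.

(b) For a bond $e$ with $K_e>0$,
$$M(A\triangle e)\le\coth(K_e)\,M(A)+\langle\sigma_A\rangle M(e).$$

(c) If $u\in R$ and $R\cap\mathcal S=\emptyset$, then for every $w$,
$$M(u,w)\le\sum_{p\in R,\ p'\notin R}G_R(u,p)\,K_{pp'}\,M(p',w).$$

(d) Let $\theta$ be an involution of $V$ that preserves the couplings and $\mathcal S$. Suppose that $V=V_+\sqcup V_0\sqcup\theta V_+$, that $V_0$ is fixed pointwise, and that every bond from $V_+$ to $\theta V_+$ has the form $\{u,\theta u\}$. Then $M(u,w)\le M(u,\theta w)$ for $u,w\in V_+$.

*Proof.* (a) In the random-cluster measure $\mathbb P$, let $F_A$ be the event that every cluster contains an even number of points of $A$. Then

$$\langle\sigma_a\sigma_b;\sigma_A\rangle=\mathrm{Cov}(\mathbf 1_{a\leftrightarrow b},\mathbf 1_{F_A})+\mathbb P\big(F_{A\triangle\{a\}\triangle\{b\}},\ a\not\leftrightarrow b\big).$$

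The function $\sum_{\{u,w\}\subset A}\mathbf 1_{u\leftrightarrow w}-\mathbf 1_{F_A}$ is increasing, because a bond whose opening creates $F_A$ connects a new pair. By FKG, the first term is therefore at most the sum of the corresponding terms for pairs. In the last event, the clusters of $a$ and $b$ each contain a point of $A$, so the same event occurs for some pair. Now sum over $a,b\in\mathcal S$.

(b) Let $Y=1-\tanh(K_e)\sigma_e$, and let a prime denote deletion of $e$, so that $\langle fY\rangle=\langle Y\rangle\langle f\rangle'$. By Griffiths' inequality,

$$\langle O;\sigma_AY\rangle=\langle Y\rangle\big(\langle O\sigma_A\rangle'-\langle O\rangle\langle\sigma_A\rangle'\big)\ge\langle\sigma_A\rangle'\,\langle O;Y\rangle .$$

Expand $Y$ and use $\langle\sigma_A\rangle'\le\langle\sigma_A\rangle$.

(c) In (5), the cluster $D$ of $w$ contains exactly one of $a,b$. Summing over $D$ gives

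$$M(u,w)=2\sum_{a,b\in\mathcal S}\ \sum_{D\ni b,w}W(D;b,w)\,\frac{Z_{V\setminus D}^2}{Z_V^2}\,G_{V\setminus D}(u,a).$$

Apply (3) in $V\setminus D$ and use $G_{R\setminus D}\le G_R$.

(d) We use the reflection variables of Messager and Miracle-Solé [14] to get a negative correlation of Lebowitz type [15]. Let $I=\{u\in V_+:\sigma_u=\sigma_{\theta u}\}$. Given $I$, the spins on $I\cup V_0$ and those on $V_+\setminus I$ form independent zero-field ferromagnets. The weight of $I$ is the product of their partition functions and of single-site factors.

Adding a site to a ferromagnet multiplies its partition function by the expectation of twice the hyperbolic cosine of the local field. By Griffiths' inequalities, this factor increases with the set of sites already present. Hence the law of $I$ satisfies the FKG lattice condition.

Put $f=(\sigma_u-\sigma_{\theta u})(\sigma_w-\sigma_{\theta w})$. Given $I$, the variables $O$ and $f$ are independent. The conditional mean of $O$ increases with $I$, and that of $f$ decreases. Therefore

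$$0\ge\langle O;f\rangle=2M(u,w)-2M(u,\theta w).\qquad\square$$

### 3.3 Inserting walls

Fix $n\ge1$ and $m\in\{1,2\}$. We build a graph $V$ from three parts.

- There are two mirror-image stacks of $n$ walls, with sites $x_j$ and $\bar x_j$, where $x\in\mathbb T$ and $1\le j\le n$. The walls $j=1$ form $\mathcal S$ and have coupling $rK$. All other bonds in the stacks have coupling $K$.
- Direct bonds of strength $\kappa$ join $x_n$ to $\bar x_n$.
- A connector of $m$ walls, with internal couplings $K$, lies between the stacks. Bonds of strength $\alpha$ join $x_n$ to the site $x_*$ of its first wall, and $\bar x_n$ to the site $\bar x_*$ of its last wall. If $m=1$, then $x_*=\bar x_*$.

All degrees are at most six. Throughout this section,

$$\tfrac14\le rK\le1,\qquad 0\le\alpha,\kappa\le K,\qquad K\le K_*,$$

where $K_*$ is a sufficiently small absolute constant. The constants $C,c,\Lambda$ are also absolute. In particular, they do not depend on $n$, $N$ or $N'$.

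Lemma 1(d) applies to the middle plane and to the row and column reflections of $\mathbb T$. The middle plane gives

$$M(x_j,y_j)\le M(x_j,\bar y_j).\tag{7}$$

Define

$$\varphi(x,y)=M(x_1,\bar y_1),\qquad\varphi_0=\varphi(x,x),\qquad\mu=M(x_n,\bar x_n).$$

The function $\varphi$ is symmetric, and $\varphi_0$ and $\mu$ do not depend on $x$.

**Lemma 2.** There is a constant $\Lambda\ge2$ such that, for all $x,y$ and every neighbor $x'$ of $x$,

$$\varphi_0\le\Lambda\varphi(x,y),\qquad\varphi(x',y)\le\Lambda\varphi(x,y).$$

*Proof.* The local field at a surface site is at most $4$, so $\langle\sigma_{x_1}\sigma_{\bar x_1}\rangle\le\tanh4$. Apply Lemma 1(b) to the bond $\{x_1,x'_1\}$ in both directions, and use (7):

$$\varphi(x,x')\le C\varphi_0+\tanh(4)\,\varphi(x,x'),\qquad\varphi_0\le C\varphi(x,x')+\varphi(x,x').$$

Thus $\varphi(x,x')$ and $\varphi_0$ agree up to constants.

A reflection between rows can move $y$ one row toward $x$, and a reflection in a column can move it two columns toward $x$. By Lemma 1(d), neither move increases $\varphi(x,y)$. These moves end at $x$ or at a neighbor of $x$, which proves the first claim.

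Finally, Lemma 1(b) and (7) give $\varphi(x',y)\le C\varphi(x,y)+\varphi(x,x')$. The last term is at most $C\varphi_0\le C\varphi(x,y)$. $\square$

### 3.4 Comparison in the middle of the stack

Put

$$\omega(x,y)=\begin{cases}\Lambda^{2d(x,y)},&d(x,y)\text{ even},\\ t^{-1}\Lambda^{2d(x,y)},&d(x,y)\text{ odd}.\end{cases}$$

Since $\mathbb T$ is bipartite, $\omega(x,z)\le\omega(x,y)\,\omega(y,z)$.

**Lemma 3.** For all $n\ge1$,

$$\mu\ge\tfrac14t^{2n-2}\varphi_0,\qquad M(x_n,\bar y_n)\le20\,\omega(x,y)\,\mu .$$

If $x$ and $y$ are neighbors, then $M(x_n,\bar y_n)\le C\mu$.

*Proof.* For $n=1$ this follows from Lemma 2, so let $n\ge2$. Let $U=V\setminus\mathcal S$, and let $B$ consist of the walls $2,\dots,n$ of the first stack. Define

$$g(x,p)=G_B(x_n,p_2),\qquad Q(x,y)=t^2\sum_{p,q}g(x,p)\,g(y,q)\,\varphi(p,q),\qquad Q_0=Q(x,x).$$

Griffiths' inequality gives $g(x,x)\ge t^{n-2}$, so $Q_0\ge t^{2n-2}\varphi_0$. We will prove that

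$$M(x_n,\bar y_n)\le5\,\omega(x,y)\,Q_0,\qquad\mu\ge Q_0/4.\tag{8}$$

Both bounds involve the same exact function $g$, which keeps errors from accumulating with $n$.

*Step 1: translations.* Call $\rho\ge0$ *regular* if $\rho(p')\le\Lambda\rho(p)$ for all neighbors $p,p'$. For such $\rho$, put $\psi(x)=\sum_pg(x,p)\rho(p)$. We claim that

$$\psi(y)\le\omega(x,y)\,\psi(x).\tag{9}$$

If $d(x,y)$ is even and positive, the translation from $x$ to $y$ preserves $g$ and moves each vertex by at most $d(x,y)+2\le2d(x,y)$. This proves (9) in that case. If $d(x,y)$ is odd, first move $y$ to a neighbor $y'$ closer to $x$, using $g(y',p)\ge t\,g(y,p)$.

By Lemma 2, the function $q\mapsto\sum_pg(x,p)\varphi(p,q)$ is regular. Hence $Q(x,y)\le\omega(x,y)Q_0$.

*Step 2: the upper bound.* Put $\hat g(x,p)=G_U(x_n,p_2)+G_U(x_n,\bar p_2)$. Apply Lemma 1(c) with $R=U$ to each argument, and then use (7):

$$M(x_n,\bar y_n)\le K^2\sum_{p,q}\hat g(x,p)\,\hat g(y,q)\,\varphi(p,q).$$

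Next apply (3) in $U$, starting from $p_2$ with $R=B$, and from $\bar p_2$ with $R$ the mirror image of $B$. Bounding the last factor in (3) by the walk bound gives

$$\hat g(x,p)\le\sum_{x'}k(x,x')\,g(x',p),\qquad k(x,x')=\delta_{xx'}+8K(6K)^{d(x,x')}.$$

For small $K$ we have $\sum_{x'}k(x,x')\omega(x,x')\le2$. Step 1 now gives $M(x_n,\bar y_n)\le4(K/t)^2\omega(x,y)Q_0$, which implies the first bound in (8).

*Step 3: two arms.* Fix $x$. Take $D,D'\subset B$ with $x_n,p_2\in D$ and $x_n,q_2\in D'$. Let $F$ be the union of $D$ and the mirror image $\bar D'$ of $D'$. In formula (5) for $\mu$, keep only the pairs of currents with these properties:

- they connect $D$ inside $D$, and $\bar D'$ inside $\bar D'$;
- on the bonds $\{p_1,p_2\}$ and $\{\bar q_1,\bar q_2\}$, the current $\mathbf n_1$ is odd and $\mathbf n_2$ vanishes;
- both currents vanish on all other bonds leaving $D$ or $\bar D'$.

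Different choices of $(D,p,D',q)$ give disjoint families. The sum over the currents on $V\setminus F$ is again of the form (5). Hence

$$\mu\ge\sinh^2\!K\sum_{D,p,D',q}W(D;x_n,p_2)\,W(D';x_n,q_2)\,\frac{Z^2_{V\setminus F}}{Z_V^2}\,M_{V\setminus F}(p_1,\bar q_1).$$

For $R\subset U$, let $Z_R(\sigma)$ be the normalized partition function of $R$ with the surface spins fixed at $\sigma$. Define a function $E$ of the surface spins by

$$\frac{Z_{U\setminus F}(\sigma)}{Z_U(\sigma)}=\frac{Z_{B\setminus D}}{Z_B}\,\frac{Z_{B\setminus D'}}{Z_B}\,E(\sigma).$$

Put $\pi(D,p)=W(D;x_n,p_2)Z_{B\setminus D}^2/Z_B^2$ and $X=\sigma_{p_1}\sigma_{\bar q_1}$. The last inequality becomes

$$\mu\ge t^2\sum_{D,p,D',q}\pi(D,p)\,\pi(D',q)\,\Gamma,\qquad\Gamma=\langle O;XE\rangle\langle E\rangle-\langle O;E\rangle\langle XE\rangle .\tag{10}$$

Here $\Gamma\ge0$, since it is a positive multiple of $M_{V\setminus F}(p_1,\bar q_1)$. By (6), $\sum_D\pi(D,p)=g(x,p)$.

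*Step 4: the effect of removing the arms.* For $A\subset\mathcal S$, let $\ell(A)$ be the largest distance in $\mathbb T$ from a point of $A$ to $\{p,q\}$, with $\ell(\emptyset)=0$. On even functions of the surface spins, define

$$\Big\|\sum_Af_A\sigma_A\Big\|=\sum_A|f_A|\,2^{|A|}\Lambda^{2\ell(A)}.$$

This norm is submultiplicative and dominates the supremum norm. The set $A\cup\{p_1,\bar q_1\}$ contains at most $3\cdot2^{|A|}$ pairs. By (7) and Lemma 2, each pair has $M\le\Lambda^{2\ell(A)+1}\varphi(p,q)$. Lemma 1(a) therefore gives

$$|\langle O;f\rangle|,\ |\langle O;Xf\rangle|\le3\Lambda\,\|f\|\,\varphi(p,q).\tag{11}$$

We estimate $\log E$ by the high-temperature expansion of $Z_R(\sigma)$. A polymer is a set of bonds that is connected through vertices of $R$ and has even degree at each of them. Its activity is the product of its factors $\tanh K_e$ and of the surface spins that it touches. The Kotecký–Preiss theorem [16] gives

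$$\log Z_R(\sigma)=\sum_e\log\cosh K_e+\sum_{\mathcal X}a(\mathcal X)\,\sigma_{\partial\mathcal X},\qquad\sum_{\mathcal X\ni z}|a(\mathcal X)|\,(C_0K)^{-|\mathcal X|}\le1\quad(z\in R).$$

Here $\mathcal X$ runs over clusters of polymers, $|\mathcal X|$ counts bonds with multiplicity, $\partial\mathcal X\subset\mathcal S$ is an even set, and $C_0$ is absolute. The same expansion holds with free boundaries in $B$.

The only terms that survive in $\log E$ are those that meet $F$ and use a bond lying neither in $B$ nor in its mirror image. Consider such a cluster through $y_j\in D$.

- If it contains a bond to $\mathcal S$, it has at least $j-1$ bonds. Moreover $|\partial\mathcal X|\le|\mathcal X|$ and $\ell(\partial\mathcal X)\le d(y,p)+|\mathcal X|$.
- Otherwise it leaves $B$ through wall $n$. It then has at least $n-j+1$ bonds, and $\partial\mathcal X=\emptyset$.

Put $\vartheta=2\Lambda^2C_0K$ and

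$$\nu(D,p)=\sum_{y_j\in D}\left[\Lambda^{2d(y,p)}\vartheta^{\,j-1}+\vartheta^{\,n-j+1}\right].$$

The clusters contribute at most $\nu(D,p)+\nu(D',q)$ to $\|\log E\|$. So do the surviving terms $\log\cosh K_e\le K^2/2$, which meet $F$ only in the walls $2$ and $n$ and their mirror images.

If $\nu(D,p)+\nu(D',q)\le1/(80\Lambda)$, it follows that $\|E-1\|\le1/(20\Lambda)$. In that case (11) gives

$$\Gamma\ge(0.85\cdot0.95-0.15\cdot1.05)\,\varphi(p,q)\ge\tfrac12\varphi(p,q).$$

Since $\Gamma\ge0$ always, in every case

$$\Gamma\ge\tfrac12\,\varphi(p,q)\,\big[1-80\Lambda\,\nu(D,p)-80\Lambda\,\nu(D',q)\big].\tag{12}$$

*Step 5: averaging over the arms.* We claim that, for regular $\rho$,

$$\sum_{D,p}\pi(D,p)\,\rho(p)\,\nu(D,p)\le CK\,\psi(x).\tag{13}$$

By (6), the left side equals

$$\sum_{y,\,j,\,p}G_B(x_n,y_j)\,G_B(y_j,p_2)\,\rho(p)\left[\Lambda^{2d(y,p)}\vartheta^{\,j-1}+\vartheta^{\,n-j+1}\right].$$

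For the first term, Griffiths' inequality and the walk bound give

$$G_B(x_n,y_j)\le t^{2-j}g(x,y),\qquad\sum_pG_B(y_j,p_2)\Lambda^{2d(y,p)}\rho(p)\le2(6\Lambda^3K)^{j-2}\rho(y).$$

Its total is therefore at most $2\vartheta\,\psi(x)\sum_{i\ge0}(6\Lambda^3\vartheta K/t)^i\le CK\psi(x)$.

For the second term, write $i=n-j$. Griffiths' inequality and (9) give

$$\sum_pG_B(y_j,p_2)\rho(p)\le t^{-i}\psi(y)\le t^{-i}\omega(x,y)\psi(x).$$

A walk from $x_n$ to $y_j$ has length at least $i+d(x,y)$, so

$$\sum_yG_B(x_n,y_j)\,\omega(x,y)\le(6K)^i\Big[1+t^{-1}\sum_{s\ge1}(6\Lambda^2K)^s\Big]\le C(6K)^i.$$

The total of the second term is at most $C\vartheta\,\psi(x)\sum_{i\ge0}(6\vartheta K/t)^i\le CK\psi(x)$. This proves (13).

Now insert (12) into (10), and use (13) for each arm with $\rho(p)=\sum_qg(x,q)\varphi(p,q)$. We obtain $\mu\ge\frac12(1-CK)Q_0\ge Q_0/4$. This completes (8) and proves the first two claims of the lemma.

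Finally, let $y$ be a neighbor of $x$. A reflection between rows moves $y$ one row farther from $x$, to a point $y'$ with $d(x,y')\in\{2,4\}$. By Lemma 1(d),

$$M(x_n,\bar y_n)\le M(x_n,\bar y'_n)\le20\Lambda^8\mu.\qquad\square$$

## 4 Results and Discussion

### 4.1 Phase diagrams

**Theorem 1.** There are absolute constants $r_0<\infty$ and $c>0$ such that the following hold in the Ising case, for every $L\ge2$.

(a) If $0<r\le1.003$, then $T_{L+1}(r)>T_L(r)$.

(b) If $r\ge r_0$, then
$$T_L(r)\ge\big(1+c\,(4r)^{1-L}\big)\,T_{L+1}(r)>T_{L+1}(r).$$

Consequently any two of the curves $r\mapsto T_L(r)$ cross, and all crossings lie in $(1.003,\,r_0)$.

*Proof of (a).* Take $L+1$ walls. Split every spin of the first wall into three copies, one for each of its bonds within that wall. Couple each copy to the second wall with strength $K/3$. The original model is recovered by identifying the copies, so splitting can only lower correlations.

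Summing over the copies leaves $L$ walls, of which the first has coupling $K+K'$, where

$$\tanh K'=\tanh^2(K/3)\,\tanh(rK).$$

Put $\zeta=K+K'-rK$. If $r\le1$, then $\zeta>0$. If $1<r\le1.003$, then (4) gives $K_c\in[0.2,0.66]$. On this interval $K'\ge0.0038K$, so $\zeta>0$ for $K$ near $K_c$.

It remains to show that adding $\zeta$ to the couplings of one wall strictly raises the critical temperature. For this step, define $O$ and $M$ using only the last wall, and let constants depend on $r$ and $L$. Let $a_j$ be the sum of $M(e)$ over the bonds of wall $j$. Let $b_j$ be the sum over the bonds between walls $j$ and $j+1$, with $b_0=0$. Two applications of Lemma 1(b) give

$$a_{j+1}\le C(a_j+b_j).$$

For $j<L$, let $e=\{x_j,x_{j+1}\}$, and let $\mathcal F$ be the set of the other bonds at $x_j$. Deleting $\mathcal F$ makes $e$ irrelevant, so it lowers $\langle O\rangle$ at least as much as deleting $e$ does. Writing the two deletions as in the proof of Lemma 1(b), we get

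$$\tanh(K_e)\,M(e)\le-\frac{\big\langle O;\prod_{f\in\mathcal F}(1-\tanh(K_f)\sigma_f)\big\rangle}{\big\langle\prod_{f\in\mathcal F}(1-\tanh(K_f)\sigma_f)\big\rangle}\le C\sum_{f\in\mathcal F}M(f).$$

The last step expands the product and applies Lemma 1(b) repeatedly. Hence $b_j\le C(a_j+b_{j-1})$, and induction on $j$ gives $\sum_eM(e)\le Ca_1$.

Now start from the $L$-wall model at $(1+\delta)K$. Lower its couplings linearly to their values at $K$, while adding $\zeta$ linearly to the first wall. The derivative of $\langle O\rangle$ is at least $(\zeta-C\delta)a_1$. This is nonnegative for a small $\delta>0$ that is uniform in $N$ and in $K$ near $K_c$. Choose $K<K_c<(1+\delta)K$. The susceptibility of $L+1$ walls is then unbounded at $K$, which proves (a).

*Proof of (b).* By (4), $\frac14<rK_c<\frac34$ when $r\ge2$, and $K_c$ is small when $r$ is large. Theorem 2 below therefore applies to every $K$ slightly below $K_c$. It shows that $\chi_{L+1}$ is bounded at $(1+ct^{L-1})K$. Let $K\uparrow K_c$ and use $\tanh K_c\ge1/(4r)$.

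For the last assertion, Griffiths' inequalities give $T_L(r)\le T_L(r')\le(r'/r)\,T_L(r)$ for $r<r'$. The curves are thus continuous, and (a) and (b) force them to cross. $\square$

The crossings stay in a bounded window, separated from the homogeneous value $r=1$, however many walls there are. The estimate $r^*=1.469$ of [1] is consistent with this.

### 4.2 Thermodynamical properties

The inequality behind Theorem 1(b) holds in finite volume, so it also applies to tubes of finite radius.

**Theorem 2.** There are absolute constants $K_0,c>0$ with the following property. If $K\le K_0$ and $\frac14\le rK\le\frac34$, then for all $L\ge2$ and $N,N'\ge4$,

$$\chi_{L+1}\big((1+c\,t^{L-1})K\big)\le\chi_L(K).$$

*Proof.* We first estimate two derivatives in the graph of Sec. 3.3. Apply Lemma 1(c) with $R$ the connector:

$$M(x_*,x_n)\le K\sum_y\big[G_R(x_*,y_*)\,M(x_n,y_n)+G_R(x_*,\bar y_*)\,M(x_n,\bar y_n)\big].$$

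We bound the sum using (7), Lemma 3 and the walk bound.

- For $y=x$ the first term vanishes, and the second is at most $2(6K)^{m-1}\mu$.
- The three neighbors of $x$ contribute at most $CK\mu$.
- The remaining points contribute at most $Ct^{-1}\mu\sum_{s\ge2}(18\Lambda^2K)^s\le CK\mu$.

Since $m\le2$, it follows that

$$M(x_*,x_n)\le CK^m\mu.\tag{14}$$

Next let $e$ be any bond, with endpoints at distances $h$ and $h'$ from $\mathcal S$. Apply Lemma 1(c) with $R=V\setminus\mathcal S$ to each endpoint outside $\mathcal S$. The walk bound, (7) and Lemma 2 give $M(e)\le C(6\Lambda K)^{h+h'}\varphi_0$. Summing over bonds and using Lemma 3,

$$\sum_eM(e)\le C\,|\mathbb T|\,\varphi_0\le C\,|\mathbb T|\,t^{2-2n}\mu.\tag{15}$$

Now choose the parameters.

- If $L=2n$, take $m=1$ and $\kappa_0=K$.
- If $L=2n+1$, take $m=2$ and $\kappa_0=\operatorname{artanh}(t^2)$.

In both cases $t^m\le\kappa_0\le K$ and $2n+m=L+1$.

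For $0\le\lambda\le1$, let the interior coupling be $K(\lambda)=(1+\delta\lambda)K$, where $0<\delta\le\frac13$. Let the surface coupling be $rK(\lambda)$, and put

$$\alpha=\lambda K(\lambda),\qquad\kappa=(1-\lambda)\kappa_0 .$$

The assumptions of Sec. 3.3 hold along this path if $K_0$ is small.

At $\lambda=1$ we have $L+1$ walls at coupling $(1+\delta)K$. At $\lambda=0$ the connector is detached. For even $L$, what remains is exactly the $L$-wall model. For odd $L$, it is obtained from the $L$-wall model by deleting the bonds inside the middle wall and summing over that wall's spins. In both cases $\langle O\rangle/|\mathcal S|\le\chi_L(K)$ at $\lambda=0$.

Along the path, $d\alpha/d\lambda\le2K$ and $t\le\tanh K(\lambda)$. By (14) and (15),

$$\frac1{|\mathbb T|}\frac{d\langle O\rangle}{d\lambda}\le\mu\left(-t^m+CK^{m+1}+C\delta\,t^{2-2n}\right).$$

For small $K_0$, the second term in parentheses is at most $t^m/2$. So is the third, if $\delta=c\,t^{2n-2+m}=c\,t^{L-1}$ with $c$ small. Hence $\langle O\rangle$ does not increase along the path. $\square$

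The derivative shows the mechanism of the reversal. Weakening the link between the two surfaces costs $t^m\mu$, while the new bonds return only $O(K^{m+1})\mu$. The common factor $\mu$ contains all the critical behavior, and it never has to be computed.

### 4.3 Effect of the transverse exchange

We now return to the quantum Hamiltonian (1).

**Theorem 3.** For each $r>0$ there are $C_r,\Delta_r>0$ such that, for all $L\ge2$ and $0\le\Delta\le\Delta_r$,

$$\left|\frac{T_L(r,\Delta)}{T_L(r)}-1\right|\le C_r\,\Delta^{1/9}.$$

In particular, fix $L_0$ and take $\Delta$ small enough, depending on $r$ and $L_0$. Then $T_L(r,\Delta)$ is strictly increasing on $2\le L\le L_0$ if $r\le1.003$, and strictly decreasing there if $r\ge r_0$.

*Proof.* It suffices to consider $T\ge T_L(r)/2$. By (4), all couplings $K_e=J_e/T$ are then bounded by a constant $\bar K$ that depends only on $r$.

The operator $\vec S_u\cdot\vec S_w+1$ is twice the transposition of the two spins. We expand in these transpositions, as in [17]. This places exchange marks on each bond, during an imaginary time interval of length one, at Poisson rate $2\Delta K_e$. A configuration $\xi$ of marks joins the time lines into loops. Its additional weight is

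$$Z_\xi=\sum_\sigma\exp\Big[(1-\Delta)\sum_{e=\{u,w\}}K_e\int_0^1\sigma_u(s)\sigma_w(s)\,ds\Big],$$

where $\sigma$ is constant along each loop. Given $\xi$, the loop spins form an Ising ferromagnet. The correlation $\langle S^z_uS^z_w\rangle$ is the weighted average of $\langle\sigma_u(0)\sigma_w(0)\rangle_\xi$.

Adding a mark multiplies $Z_\xi$ by at most two. Indeed, the two strands at the new mark carry equal spins with probability at least $1/2$, and those spin configurations also contribute to $Z_\xi$. Given the marks on the other bonds, $e$ is therefore unmarked with probability at least $e^{-4\Delta K_e}$. So the marked bonds are stochastically dominated by independent bond percolation with probabilities $4\Delta K_e$.

We remove this randomness by convexity, as is done for dilute magnets [18]. As a function of one variable $\tau=\tanh K_e$, an Ising correlation has the form $(a+b\tau)/(1+\gamma\tau)$, with $0\le\gamma\le1$ and $b\ge a\gamma$. It is concave in $\tau$ and convex in $\tau/(1+\tau)=(1-e^{-2K_e})/2$.

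For an upper bound, identify all loop spins in each connected component of marked bonds. This gives an Ising model with infinite coupling on those bonds. Jensen's inequality, applied one bond at a time, bounds the average by the Ising correlation with couplings $K_e^+$, where

$$\tanh K_e^+=\tanh K_e+4\Delta K_e(1-\tanh K_e).$$

For a lower bound, delete every bond that is marked or shares a vertex with a marked bond. The remaining bonds form an ordinary Ising model with couplings $(1-\Delta)K_e$. Each bond $e$ can delete at most nine bonds $f$, and each $f$ can be deleted by at most nine bonds $e$.

Put $\varepsilon=4\Delta\bar K$, and give each such pair $(e,f)$ an independent coin with success probability $\varepsilon^{1/9}$. The marked set is dominated by the set of bonds $e$ whose coins all succeed. A deleted bond $f$ then has at least one successful coin, and these events are independent for different $f$. Hence the deleted bonds are dominated by independent percolation of density $9\varepsilon^{1/9}$. Jensen's inequality gives a lower bound with couplings $K_e^-$, where

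$$1-e^{-2K_e^-}=(1-9\varepsilon^{1/9})\big(1-e^{-2(1-\Delta)K_e}\big).$$

For small $\Delta$, we have $(1-\eta)K_e\le K_e^-\le K_e^+\le(1+\eta)K_e$ with $\eta=C_r\Delta^{1/9}$. The quantum susceptibility thus lies between the Ising susceptibilities at $(1-\eta)K$ and $(1+\eta)K$. This proves the estimate, and Theorem 1 gives the last statement. $\square$

## 5 Conclusion

The reversal found in [1] by effective field theory is a true property of the Ising multi-walled nanotube. For weak surface exchange, every added wall raises the critical temperature. For strong surface exchange, every added wall lowers it, and the threshold $r_0$ does not depend on the number of walls. At finite radius, the second effect appears as a decrease of the surface susceptibility. Both orderings survive weak quantum exchange.

Three limitations remain. We have not evaluated $r_0$, and the proof would give a value far above the estimate in [1]. We have not decided whether the curves meet in exactly one point. Finally, the range of $\Delta$ obtained here depends on $L$. The isotropic limit must be different in any case, since it has no spontaneous magnetization [5].
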